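\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{background}[theorem]{Background}
\newtheorem{application}[theorem]{Application}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\DM}{\overline{\mathcal M}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Integral splittings]{Integral splittings of the quantum connection\\ and their factorial divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Seidel's conjecture that idempotents in the quantum cohomology of a closed monotone symplectic $2n$-manifold canonically split the quantum connection, over any integral domain and with torsion allowed. The $k$-th coefficient of each projection is divisible by $\gcd\{k_1!\cdots k_n! : k_1+\cdots+k_n=k\}$. Hence Seidel's $p$-adic splittings are overconvergent, with radius at least $p^{1/(p-1)}$. That radius is optimal for every $p$.
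\end{abstract}

\maketitle

\section{Overview}

\subsection{The problem}
Throughout, $M$ is a closed connected monotone symplectic manifold of dimension $2n>0$, and $R$ is an integral domain. Take variables $q,t$ of degree $2$, and put $\Lambda=R[q^{\pm1}]$. The small quantum product $\ast_q$ on $H^*(M;\Lambda)$ gives rise to the quantum connection
\begin{equation}
\nabla_{tq\partial_q}=tq\partial_q+c_1(M)\ast_q
\end{equation}
on the graded completion $H^*(M;\Lambda)[[t]]$. All idempotents will be of degree $0$. Consider a finite family of them with
\begin{equation}\label{eq:idempotents}
\textstyle\sum_i e_i=1,\qquad e_i\ast_q e_j=\delta_{ij}e_i .
\end{equation}

\begin{conjecture}[Seidel {\cite[Conjecture 1.1]{seidel}}]\label{th:conjecture}
The decomposition of $H^*(M;\Lambda)$ defined by \eqref{eq:idempotents} lifts canonically to a decomposition of $H^*(M;\Lambda)[[t]]$ into graded $\Lambda[[t]]$-submodules preserved by $\nabla_{tq\partial_q}$.
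\end{conjecture}

Because of the grading, the projections onto the summands can be viewed as matrices of power series in $\tau=t/q$. Besides their existence, we are interested in the arithmetic of their coefficients.

\subsection{Earlier work}
The result which we improve is the following one.

\begin{background}\label{th:seidel}
Let $R$ be the ring of integers in a finite extension of $\bQ_p$, and assume that $H^*(M;\bZ)$ has no $p$-torsion. Under these hypotheses Seidel proved Conjecture \ref{th:conjecture} \cite[Theorem 1.8]{seidel}. His projection $Q\Sigma_{\infty,e}$ is the inverse limit of $\bZ/p^m$-equivariant quantum Steenrod operations $Q\Sigma_{m,e}$. Modulo $p^m$, it is a polynomial in $t$ of degree $\leq\alpha p^m+n$, where $\alpha$ is the $q$-pole order of $e$. Thus the $k$-th coefficient has valuation $\geq\log_p(k)-O(1)$, which gives convergence for $|\tau|\leq1$. Seidel found a larger radius of convergence in two examples, and left open whether that happens in general \cite[Section 1.3]{seidel}.
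\end{background}

\begin{background}
Other known cases are surveyed in \cite[Section 1.2]{seidel}. They are: splittings by eigenvalues of $q^{-1}c_1(M)\ast_q$ whose differences are invertible; semisimple quantum cohomology over a field of characteristic $0$, following Dubrovin; and rings of characteristic $p$, by Seidel--Wilkins \cite{sw}. The relation between the first and last case is exploited in \cite{chen,ps}. In characteristic $0$, the eigenvalue splitting extends over the base of big quantum cohomology, by the spectral decomposition theorem of \cite{hyzz,kkpy}. The underlying decomposition of $F$-manifolds goes back to Hertling--Manin \cite{hm}.
\end{background}

\subsection{Factorial divisibility}
Define
\begin{equation}
D_n(k)=\gcd\{\,k_1!\cdots k_n!\;:\;k_1+\cdots+k_n=k,\ k_i\geq0\,\}.
\end{equation}

\begin{theorem}\label{th:main}
Let $R$ be any integral domain. To each idempotent $e\in H^*(M;\Lambda)$ one can associate, canonically and compatibly with changes of $R$, a series
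\[
E_e=\sum_{k\geq0}E_e^k\,t^k,\qquad E_e^k\in\mathit{End}_\Lambda(H^*(M;\Lambda))\text{ of degree }-2k,
\]
with the following properties.

(i) $E_e$ commutes with $\nabla_{tq\partial_q}$, and $E_e^0=e\ast_q$. For a family \eqref{eq:idempotents}, the $E_{e_i}$ are mutually orthogonal projections which add up to the identity. In particular, Conjecture \ref{th:conjecture} holds.

(ii) The endomorphism $E_e^k$ is divisible by $D_n(k)$.

(iii) In the situation of Background \ref{th:seidel}, $E_e=Q\Sigma_{\infty,e}$.
\end{theorem}

No assumption is made on torsion, and we do not divide it out. Write $\val$ for the $p$-adic valuation with $\val(p)=1$. The valuation of an endomorphism of a free module is the least valuation of a matrix coefficient. Elementary estimates for $D_n(k)$ (Lemma \ref{th:arithmetic}) turn the logarithmic bound of Background \ref{th:seidel} into a linear one.

\begin{corollary}\label{th:overconvergence}
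In the situation of Background \ref{th:seidel}, the coefficients of $Q\Sigma_{\infty,e}$ satisfy
\begin{equation}\label{eq:bound}
\val(E_e^k)\;\geq\;\frac{k}{p-1}-n\log_p\Big(1+\frac kn\Big).
\end{equation}
Hence the splitting converges for $|\tau|<p^{1/(p-1)}$. Its reduction modulo $p^m$ is a polynomial in $t$ of degree $\leq n(p-1)+p(m-1)$.
\end{corollary}

\begin{application}
If $R$ has characteristic $p$, then $E_e$ is a polynomial in $t$ of degree $\leq n(p-1)$. If $R$ has characteristic $0$ and the cohomology is free, then $\mathrm{lcm}(1,\dots,k)^{n-1}$ is a common denominator for the coefficients of order $\leq k$ of the Borel transform $\sum_j E_e^j\,t^j/j!$. For subrings of number fields, this is the kind of denominator bound that occurs in Andr\'e's theory of arithmetic Gevrey series \cite{andre}. Both statements follow from Theorem \ref{th:main}(ii) and Lemma \ref{th:arithmetic}.
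\end{application}

Neither the radius nor the logarithmic term in \eqref{eq:bound} can be improved. To state this, let $\Psi(q)=I+O(q)$ be the fundamental solution on $H^{\mathrm{even}}(M;\bQ)$, defined by
\begin{equation}\label{eq:fundamental}
q\partial_q\Psi+(c_1(M)\ast_q)\,\Psi=\Psi\,(c_1(M)\smile).
\end{equation}

\begin{proposition}\label{th:optimal}
(i) Let $p$ be odd, $R=\bZ_p$, and $M=(\bC P^1)^n$. There is an idempotent for which \eqref{eq:bound} is an equality whenever $k=n(p^a-1)$, $a\geq1$.

(ii) In the situation of Background \ref{th:seidel}, suppose that $\Psi$ and $\Psi^{-1}$ converge for $|q|<p^{-1/(p-1)}$. Then $E_e$ has radius of convergence exactly $p^{1/(p-1)}$, for every idempotent $e\neq0,1$. The hypothesis holds for $\bC P^n$, which has such an idempotent over $\bZ_p$ whenever $p\nmid n+1$.
\end{proposition}

\begin{remark}
For odd $p$, the hypothesis in (ii) follows from the existence of an overconvergent Frobenius structure. Bai--Pomerleano--Seidel \cite{bps} conjecture that such a structure always exists, and prove it for toric Fano varieties and Grassmannians. We do not prove the hypothesis in general, and we do not claim that $D_n(k)$ is optimal for each individual $k$.
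\end{remark}

\subsection{Idea of the proof}
The $t^k$ coefficient of a quantum Steenrod operation counts solutions of a Cauchy--Riemann equation, whose inhomogeneous term depends on a point $w$ of a $2k$-cell in $S^{2k+1}\subset\bC^{k+1}$. Suppose that it depends only on the powers $w_0^{\lambda_0},\dots,w_{k-1}^{\lambda_{k-1}},w_k$. Then solutions come in packets of size $\lambda_0\cdots\lambda_{k-1}$. The price is that $\bZ/p^m$ does not act freely on the new parameters, so there may be solutions $u(z)=v(z^\ell)$ for which transversality fails. However, $v$ has only $1/\ell$ of the Chern number of $u$. A dimension count rules out these solutions, provided that at most $\lceil(k+n)/\ell\rceil-n$ of the $\lambda_i$ are divisible by $\ell$. The largest product of powers of $p$ allowed by these conditions is exactly the $p$-part of $D_n(k)$. This argument, carried out in Section \ref{sec:divisibility}, is the main new ingredient.

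To construct $E_e$ over an arbitrary $R$, we use big quantum cohomology, as in \cite{hyzz,kkpy}, but deform in the direction of $e$ itself and use divided powers. The covariant derivative in that direction is approximately idempotent, and $E_e$ comes from correcting it to an actual idempotent. A version of the Seidel--Wilkins covariant constancy relation then shows that, modulo $p^m$ and to any given order in $t$, $E_e$ is a polynomial in the quantum Steenrod operation of $e$.

\section{Gromov--Witten classes over the integers}\label{sec:gw}

We need the genus zero axioms of \cite{km} with integer coefficients, and equivariantly for cyclic groups. The analysis is that of Ruan--Tian \cite{rt95,rt97}. Since the outcome is usually stated modulo torsion, we explain how to extract the required version.

\subsection{Construction}
Say that a subset of an oriented manifold $X$ has \emph{codimension $\geq c$} if it is covered by countably many smooth maps from manifolds of dimension $\leq\dim X-c$. Let $\Omega\subset X$ be closed. By general position, $H^c(X;\bZ)\to H^c(X\setminus\Omega;\bZ)$ is injective if $\Omega$ has codimension $\geq c+1$, and bijective if it has codimension $\geq c+2$. Consider a map to $X$ from an oriented topological manifold of dimension $\dim X-c$, which is proper over the complement of a closed set of codimension $\geq c+2$. By Poincar\'e duality on that complement, such a \emph{pseudocycle} defines a class in $H^c(X;\bZ)$. Restrictions to submanifolds and cup products are given by intersections in general position.

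Let $\Gamma\subset S^1$ be the group of $N$-th roots of unity, $N=p^m$. Fix $K\geq0$, and let $L=S^{2K+1}/\Gamma$ be the standard lens space. For a $\Gamma$-space $Y$, write $Y_\Gamma=S^{2K+1}\times_\Gamma Y$. Let $P$ be a finite $\Gamma$-set with $|P|\geq3$, and $\DM_P$ the Deligne--Mumford space of stable genus zero curves marked by $P$.

Fix a generic compatible almost complex structure $J$. For $d\geq1$, let $\mathit{Ch}_d\subset M\times M$ consist of the diagonal, together with all pairs of points joined by a chain of $J$-spheres of total Chern number $\leq d$. By monotonicity, one can replace any such chain by a simple one without increasing the Chern number. Therefore \cite[Section 6.2]{ms}
\begin{equation}\label{eq:chains}
\mathit{Ch}_d\subset M\times M\ \text{ has codimension }\geq2n-2d+2 .
\end{equation}
Choose an inhomogeneous term $\nu$ on the universal curve over $\DM_P$, which depends on $w\in S^{2K+1}$, is $\Gamma$-equivariant, and vanishes near the nodes. For $A\in H_2(M;\bZ)$, consider pairs consisting of $w$ and a stable solution of
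\begin{equation}\label{eq:cr}
\bar\partial_Ju=\nu_w
\end{equation}
in class $A$. Components which are contracted by stabilizing the domain are $J$-holomorphic, and are called bubbles; the others are called principal. After dividing by the free $\Gamma$-action, this moduli space has an evaluation map to $(\DM_P\times M^P)_\Gamma$, of expected codimension
\[
c=2n(|P|-1)-2c_1(A).
\]
We use the following standard analytic results (\cite{rt95,rt97}, \cite[Chapters 3, 5, 6, 10]{ms}; for gluing with auxiliary parameters, see also \cite[Appendix B]{pardon}).
\begin{itemize}
\item \emph{Compactness.} The union of the moduli spaces with $c_1(A)$ bounded above is compact. The same holds for compact families of choices.
\item \emph{Transversality.} For generic $\nu$, and over each stratum of $\DM_P$, the parametrized space of solutions on the principal components is regular. Its evaluation map at the special points is transverse to any prescribed countable collection of smooth maps.
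\item \emph{Gluing.} Near a solution without bubbles which is regular in its stratum, the moduli space is homeomorphic to the product of that stratum and the space of small gluing parameters of the domain, compatibly with orientations.
\end{itemize}
Thus, solutions without bubbles form an oriented topological manifold, transverse to the boundary divisors of $\DM_P$. A maximal tree of bubbles has Chern number $d\geq1$, and its presence lowers the index of the principal part by $2d$. If it sits at a marked point or node of the stabilized domain, it replaces an equality of two points of $M$ by the relation $\mathit{Ch}_d$. By \eqref{eq:chains}, that gains back at most $2d-2$ dimensions. Hence the image of the solutions with bubbles has codimension $\geq c+2$, and we get a class
\[
I_{P,A}\in H^c\big((\DM_P\times M^P)_\Gamma;\bZ\big).
\]
Omitting $\Gamma$ and $w$ gives a non-equivariant class, for which we use the same notation. The sum $I_P=\sum_Aq^{c_1(A)}I_{P,A}$ is finite, by compactness and because $c\geq0$ for nonzero terms.

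\begin{proposition}\label{th:axioms}
(i) These classes are independent of $(J,\nu)$, and natural under relabelling of $P$. The equivariant class restricts to the non-equivariant one over a point of $L$, and is pulled back from it if $\Gamma$ acts trivially on $P$.

(ii) Let $y\in\DM_P$ be a smooth curve fixed by $\Gamma$. The restriction of $I_{P,A}$ to $y$ is the class of the moduli space \eqref{eq:cr} with that fixed domain, for any generic equivariant $\nu$.

(iii) Let $P=P_1\sqcup P_2$ be a partition into $\Gamma$-invariant subsets with $|P_i|\geq2$. The restriction of $I_P$ to the divisor $\DM_{P_1\sqcup\bullet}\times\DM_{P_2\sqcup\bullet}$ is the integral of $I_{P_1\sqcup\bullet}\smile I_{P_2\sqcup\bullet}$ over the copy of $M$ labelled by $\bullet$.

(iv) Non-equivariantly, multiply $I_{P\sqcup\bullet,A}$ by $c_1(M)$ on the factor labelled by $\bullet$, and push it forward to $\DM_P\times M^P$. The result is $c_1(A)I_{P,A}$.
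\end{proposition}

\begin{proof}
(i) Take a generic path of choices. The solutions with singular domain have closed image, of codimension $\geq c+1$. Over the complement we have a proper cobordism, and restriction to the complement is injective on $H^c$. This proves independence, and hence naturality. For the other claims, restrict to a generic $w$, respectively take $\nu$ independent of $w$.

(ii), (iii) Let $Y$ be the point or the divisor. The same construction, for the family of curves over $Y$, yields a class on $(Y\times M^P)_\Gamma$ which is independent of choices. For generic $\nu$, the pseudocycle defining $I_{P,A}$ is transverse to $(Y\times M^P)_\Gamma$, and the image of the solutions with bubbles has codimension $\geq c+2$ inside that submanifold. Hence the new class is the restriction of $I_{P,A}$. This proves (ii). For (iii), compute the new class using a generic pair of inhomogeneous terms pulled back from the two factors. The moduli space is then a fibre product over $L\times M$, with all strata in general position, and that gives the formula.

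(iv) Take a generic $\nu$ for $P$ which vanishes near the marked points, and pull it back to $P\sqcup\bullet$. Let $U\subset\DM_P\times M^P$ be the complement of the image of the solutions with singular domain. Over the preimage of $U$, the moduli space for $P\sqcup\bullet$ is the universal curve over that for $P$. It is regular and proper there, so it computes the restriction of $I_{P\sqcup\bullet,A}$, by the cobordism argument from (i). The integral of $c_1(M)$ over each fibre of the universal curve is $c_1(A)$. This proves the formula on $U$, which is enough because the complement has codimension $\geq c+2$.
\end{proof}

\subsection{Operations}
We work with the algebras of correspondences
\[
\cE=H^{*+2n}(M\times M;\Lambda),\qquad \cE_\Gamma=H^{*+2n}(L\times M\times M;\Lambda).
\]
The product is composition, taken fibrewise over $L$ in the second case. They act on $H^*(M;\Lambda)$ and $H^*(L\times M;\Lambda)$, respectively. The input copy of $M$ is labelled by $0$, and the output by $\infty$. To \emph{insert} a class $a\in H^{\mathrm{even}}(M;\Lambda)$ at a marked point means to take the slant product with a Poincar\'e dual cycle. None of this requires a K\"unneth decomposition.

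Let $F$ be a nonempty finite set, and $a_F=(a_j)_{j\in F}$ a family of even classes. Insert them into the non-equivariant class $I_{\{0,\infty\}\sqcup F}$, and integrate over Deligne--Mumford space. This defines a symmetric $\Lambda$-multilinear operation $\mu(a_F)\in\cE$, of degree $\sum_j|a_j|-2(|F|-1)$. By definition of the quantum product, $\mu(a)$ acts as $a\ast_q$.

\begin{lemma}\label{th:relations}
We have $\mu(a)\mu(b)=\mu(a\ast_qb)$, as well as
\begin{align}
\label{eq:wdvv}
&\sum_{F=F_1\sqcup F_2}\big[\mu(a,a_{F_1}),\,\mu(b,a_{F_2})\big]=0,\\
\label{eq:divisor}
&q\partial_q\,\mu(a_F)=\mu(c_1(M),a_F)+\sum_{j\in F}\mu(q\partial_qa_j,\,a_{F\setminus j}).
\end{align}
\end{lemma}

\begin{proof}
The three boundary points of the four-pointed Deligne--Mumford space are homologous. Apply Proposition \ref{th:axioms}(iii) to them to get the first identity. The pullback of a boundary divisor under the map forgetting $F$ is the sum of the divisors obtained by distributing $F$ over its two components, each with multiplicity one \cite{keel}. This gives \eqref{eq:wdvv} in the same way. Finally, \eqref{eq:divisor} follows from Proposition \ref{th:axioms}(iv).
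\end{proof}

Let $\Gamma$ act on $S=\bC\cup\{\infty\}$ by rotation. Let $t\in H^2(L;\bZ)$ be the standard generator, with the sign fixed as in \cite[Lemma 2.5]{seidel}, so that
\begin{equation}\label{eq:localisation}
[0]-[\infty]=t\in H^2(S_\Gamma;\bZ).
\end{equation}
It is central and nilpotent in $\cE_\Gamma$, so we have a ring homomorphism $\cE[[t]]\to\cE_\Gamma$.

Take a nonempty finite $\Gamma$-invariant set $Z\subset\bC^*$. The sphere $S$, marked by $\{0,\infty\}\sqcup Z$, is a $\Gamma$-fixed point $y_Z$ of Deligne--Mumford space. An even class $b$ can be inserted equivariantly at all points of $Z$, by using the $Z$-fold tensor power of a dual cycle. That power is $\Gamma$-invariant, and the outcome depends only on $b$ (this is Steenrod's construction, compare \cite[Lemma 2.4]{seidel}). For a possibly empty $F$ with trivial action, define
\[
Q_Z(b;a_F)\in\cE_\Gamma
\]
as follows: multiply $I_{\{0,\infty\}\sqcup Z\sqcup F}$ by the pullback of the equivariant Poincar\'e dual $[y_Z]$; insert $b$ along $Z$ and $a_F$ along $F$; and integrate over Deligne--Mumford space. If $F=\emptyset$, this amounts to restricting to $y_Z$, and we write $Q_Z(b)$.

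\begin{lemma}\label{th:q-properties}
(i) The restriction of $Q_Z(b)$ to a point of $L$ is $\mu(b)^{|Z|}$.

(ii) If $Z$ consists of $r$ orbits, then $Q_Z(b)=Q_\Gamma(b)^r$.

(iii) For any even class $a$,
\[
t\,Q_Z(b;a,a_F)=\sum_{F=F_1\sqcup F_2}\big[Q_Z(b;a_{F_2}),\,\mu(a,a_{F_1})\big].
\]
\end{lemma}

\begin{proof}
(i) Move $y_Z$ non-equivariantly to a chain of three-pointed spheres, and apply Proposition \ref{th:axioms}(iii) repeatedly.

(ii) Rescaling one orbit until it reaches $\infty$ gives a path of $\Gamma$-fixed points, from $y_Z$ to a curve with two components. Apply Proposition \ref{th:axioms}(iii) and induction.

(iii) This is the argument of \cite{sw}, with extra marked points. Let $\bullet$ be the marked point carrying $a$. In $\DM_{\{0,\infty,\bullet\}\sqcup Z}$, let $B_0$ and $B_\infty$ be the divisors where $\bullet$ lies on a three-pointed component together with $0$, respectively $\infty$. The fibre over $y_Z$ is $S$, and it meets these divisors transversally at $0$ and $\infty$. So \eqref{eq:localisation} implies that
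\[
t\,[y_Z]=([B_0]-[B_\infty])\,[y_Z].
\]
Pull this back under the map forgetting $F$. Then $B_0$ becomes the sum of the invariant divisors given by the partitions $(\{0,\bullet\}\sqcup F_1,\ \{\infty\}\sqcup Z\sqcup F_2)$. On each of them, $[y_Z]$ is pulled back from the second factor. By Proposition \ref{th:axioms}(i) and (iii), such a divisor contributes $Q_Z(b;a_{F_2})\mu(a,a_{F_1})$. In the same way, $B_\infty$ contributes the products in the opposite order.
\end{proof}

\section{Divisibility}\label{sec:divisibility}

\subsection{The counts}
Fix $k\geq1$, and take $K=k$. The $2k$-cell of $L$ is the image of
\[
\Delta=\{w=(w_0,\dots,w_k)\in S^{2k+1}\;:\;w_k\geq0\},\qquad\partial\Delta=\{w_k=0\}.
\]
It is a cycle modulo $N$, and $\langle t^k,\Delta\rangle=\pm1$. The aim of this section is to prove the following statement, in which $b$ need not be idempotent.

\begin{proposition}\label{th:vanishing}
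Suppose that $N=p^m$ divides $D_n(k)$. Then, for all $Z$ and all even $b$, the slant product $Q_Z(b)/\Delta\in H^*(M\times M;\Lambda/N)$ is zero.
\end{proposition}

Fix $A$, and put $P=\{0,\infty\}\sqcup Z$. By Proposition \ref{th:axioms}(ii), we may work with the fixed domain $S$. Choose a smooth triangulation of $M$. Products of its simplices and of the standard cells of $S^{2k+1}$ give a cell decomposition of $(M^P)_\Gamma$. For generic $\nu$, the restriction of $I_{P,A}$ to $y_Z$ is represented by the cellular cocycle which counts intersections with the cells. Over $\Delta$, its values are the signed counts
\begin{equation}\label{eq:count}
\#\big\{(w,u)\;:\;w\in\Delta,\ \bar\partial_Ju=\nu_w,\ [u]=A,\ u(j)\in W_j\text{ for }j\in P\big\}.
\end{equation}
Here the $W_j$ are open simplices, whose codimensions $\delta_j$ satisfy
\begin{equation}\label{eq:dimension}
\textstyle\sum_{j\in P}\delta_j=2n+2c_1(A)+2k .
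\end{equation}
Since $b$ is even, only those counts enter into $Q_Z(b)$ for which
\begin{equation}\label{eq:parity}
\delta_j\text{ is even for all }j\in Z,\quad\text{and hence $\delta_0+\delta_\infty$ is even.}
\end{equation}
We will find $\nu$ such that all of them are divisible by the $p$-part of $D_n(k)$.

For a simplex $W$ of codimension $\delta$, let $W[0]$ be its closure. For $d\geq1$, let $W[d]$ be the set of points related by $\mathit{Ch}_d$ to a point of that closure. We take the triangulation in general position with respect to the maps which cover $\mathit{Ch}_d$ in \eqref{eq:chains}. Then $W[d]$ has codimension $\geq\delta-2d+2$ for $d\geq1$.

Now consider any stable solution in class $A$ whose marked points map to the closures of the $W_j$. Let $u:S\to M$ be its principal component, and $d_j\geq0$ the total Chern number of the bubbles attached at $j\in P$. Put $\epsilon_j=\delta_j-2d_j$. Then
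\begin{equation}\label{eq:weak}
\begin{aligned}
&u(j)\in W_j[d_j],\ \text{ a set of codimension }\geq\epsilon_j,\\
&\textstyle\sum_{j\in P}\epsilon_j-2c_1(u)\geq2(n+k).
\end{aligned}
\end{equation}
The inequality follows from \eqref{eq:dimension} and monotonicity. It is strict if there are bubbles attached outside $P$.

\subsection{Weighted spheres}
For $\ell=1,p,p^2,\dots$, put
\begin{equation}\label{eq:r}
r_\ell=\max\big(0,\ \lceil(k+n)/\ell\rceil-n\big).
\end{equation}
This sequence is nonincreasing, starts with $r_1=k$, and is eventually zero. So we can choose powers $\lambda_0,\dots,\lambda_{k-1}$ of $p$ such that, for each $\ell$, exactly $r_\ell$ of them are divisible by $\ell$. By Lemma \ref{th:arithmetic}(i),
\begin{equation}\label{eq:product}
\lambda_0\cdots\lambda_{k-1}=p^{\,r_p+r_{p^2}+\cdots}=p^{\val D_n(k)} .
\end{equation}
Set $\lambda_k=1$. Let $\Sigma$ be a second copy of $S^{2k+1}$, on which $\gamma\in\Gamma$ acts by $w_i\mapsto\gamma^{\lambda_i}w_i$. Write $\Delta'=\{w_k\geq0\}\subset\Sigma$. We consider $\Gamma$-equivariant inhomogeneous terms $\nu'$ parametrized by $\Sigma$, and supported in a fixed annulus in $S\setminus\{0,\infty\}$.

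The boundary $\partial\Delta'$ is the union of the strata
\[
T_I=\{w\in\Sigma\;:\;w_i\neq0\Leftrightarrow i\in I\},\qquad\emptyset\neq I\subset\{0,\dots,k-1\},
\]
which have dimension $2|I|-1$. All points of $T_I$ have the same stabilizer $\Gamma_I$. For $w\in T_I$, that group acts on the solutions $u:S\to M$ of $\bar\partial_Ju=\nu'_w$ by rotating the domain.

\begin{lemma}\label{th:transversality}
For generic $\nu'$, the following holds for every $I$ and every subgroup $G\subset\Gamma_I$, of order $\ell$. The solutions $(w,u)$ such that $w\in T_I$, and such that the stabilizer of $u$ in $\Gamma_I$ is exactly $G$, form a manifold of dimension
\[
2|I|-1+2n+2c_1(u)/\ell .
\]
Evaluation at any subset of $P$ containing at most one point of each $G$-orbit is transverse to a prescribed countable collection of smooth maps.
\end{lemma}

\begin{proof}
Write $u(z)=v(z^\ell)$. The term $\nu'_w$ is $G$-invariant and vanishes near $0$ and $\infty$. Hence it descends to $S/G$, and $v$ is a smooth solution of the descended equation, by removal of singularities. The linearization $D_v$ of that equation has index $2n+2c_1(u)/\ell$. Among such solutions, having stabilizer exactly $G$ is an open condition. By the Sard--Smale theorem, it suffices to show that $D_v$, restricted to sections which vanish at a given finite set, becomes onto once we add variations of $\nu'$.

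For $\gamma\in\Gamma_I\setminus G$, the maps $u$ and $u\circ\gamma$ are different solutions of the same equation. By unique continuation, they agree only on a closed nowhere dense set. So there is a point $z$ in the interior of the annulus, not lying over the given finite set, such that $u(\gamma z)\neq u(z)$ for all those $\gamma$. Take any variation supported in a small neighbourhood of $(w,z,u(z))$, and add up its $\Gamma$-translates. The translates by $\gamma\notin\Gamma_I$ vanish at the parameter $w$. Those by $\gamma\in\Gamma_I\setminus G$ vanish along the graph of $u$. The remaining ones produce an arbitrary variation of the equation for $v$, supported near $z^\ell$.

An element annihilating the image must therefore vanish near $z^\ell$. Away from the given finite set, it solves the adjoint equation. By unique continuation, it is zero.
\end{proof}

This is a regularity statement for $v$ only, and $u$ itself may well be obstructed. That will not matter, because of the next lemma.

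\begin{lemma}\label{th:empty}
Assume \eqref{eq:dimension} and \eqref{eq:parity}, and let $\nu'$ be generic. Consider stable solutions in class $A$, with $w\in\Delta'$, whose marked points map to the closures of the $W_j$. There are finitely many of them. Each has no bubbles, has all $w_i\neq0$, satisfies $u(j)\in W_j$, and is regular as a solution of the constrained problem over $\Delta'$.
\end{lemma}

\begin{proof}
We first show that there are none over $\partial\Delta'$. Suppose that $w\in T_I$, and that the principal component $u$ has stabilizer $G\subset\Gamma_I$, of order $\ell\geq1$. Then $\ell$ divides $\lambda_i$ for all $i\in I$, so $1\leq|I|\leq r_\ell$. By \eqref{eq:r},
\begin{equation}\label{eq:few}
|I|+n\leq\lceil(k+n)/\ell\rceil .
\end{equation}
We retain only some of the incidence conditions in \eqref{eq:weak}. From each $G$-orbit $O\subset Z$, keep one point at which $\epsilon_j$ is maximal. Keep the conditions at both $0$ and $\infty$ if $\epsilon_0+\epsilon_\infty\geq0$, and neither of them otherwise. By Lemma \ref{th:transversality}, the solutions satisfying the retained conditions are covered by manifolds of dimension at most $2|I|-1+2n-\kappa$, where
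\[
\kappa=\sum_{O}\max_{j\in O}\epsilon_j+\max(\epsilon_0+\epsilon_\infty,0)-\frac{2c_1(u)}{\ell}.
\]
Each $O$ has $\ell$ elements, so \eqref{eq:weak} gives
\[
\ell\kappa\;\geq\;\sum_{j\in P}\epsilon_j-2c_1(u)\;\geq\;2(n+k).
\]
Moreover, $\kappa$ is an even integer, by \eqref{eq:parity} and because $c_1(u)/\ell=c_1(v)$. Hence $\kappa\geq2\lceil(k+n)/\ell\rceil$. Together with \eqref{eq:few}, this shows that $2|I|-1+2n-\kappa\leq-1$. So there are no such solutions.

Since $\lambda_k=1$, the interior of $\Delta'$ is disjoint from its nontrivial translates. Ordinary transversality therefore applies to it, and to its intersections with the coordinate hyperplanes. By \eqref{eq:weak}, the possible principal components move in families of dimension at most
\[
2k+2n+2c_1(u)-\textstyle\sum_j\epsilon_j\leq0 .
\]
The bound becomes negative if there is a bubble, if some $u(j)$ lies in a proper face of $W_j$, or if some $w_i$ is zero. What remains is a compact regular zero-dimensional space.
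\end{proof}

\subsection{Proof of Proposition \ref{th:vanishing}}
Consider the smooth $\Gamma$-equivariant map
\[
\phi:S^{2k+1}\longrightarrow\Sigma,\qquad
\phi(w)=\frac{(w_0^{\lambda_0},\dots,w_k^{\lambda_k})}{\|(w_0^{\lambda_0},\dots,w_k^{\lambda_k})\|}.
\]
It takes $\Delta$ to $\Delta'$. On the parts of these cells where all coordinates are nonzero, it acts by a diffeomorphism on the tuple of absolute values, and multiplies the argument of $w_i$ by $\lambda_i$. So on those parts, which are connected, it is a covering with $\lambda_0\cdots\lambda_{k-1}$ sheets.

Take $\nu_w=\nu'_{\phi(w)}$, with $\nu'$ as in Lemma \ref{th:empty}. The constrained stable solutions for $\nu$ over $\Delta$ are exactly the lifts of those for $\nu'$ over $\Delta'$. Each of the latter has $\lambda_0\cdots\lambda_{k-1}$ lifts, which are regular and have the same sign. By \eqref{eq:product}, all the counts \eqref{eq:count} satisfying \eqref{eq:parity} are divisible by $N$.

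This $\nu$ need not be generic for the other cells, so we perturb it slightly, among all equivariant inhomogeneous terms on $S^{2k+1}$. There are only finitely many collections $(W_j)$. For each one satisfying \eqref{eq:dimension} and \eqref{eq:parity}, the compactified moduli space over the closed cell consists of regular interior points without bubbles. By Gromov compactness and the implicit function theorem, a small perturbation does not change those counts. The resulting cocycle represents the restriction of $I_{P,A}$ to $y_Z$. After inserting $b$, its $\Delta$-component vanishes modulo $N$. Summing over $A$ completes the proof. \qed

\section{The splitting}

\subsection{Construction}
Take a family \eqref{eq:idempotents}; a single idempotent $e$ belongs to the family $(e,1-e)$. Introduce variables $s=(s_i)$ of degree $2$ with divided powers. This means that for multi-indices $\alpha,\beta$,
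\[
s^{[\alpha]}s^{[\beta]}=\textstyle\binom{\alpha+\beta}{\alpha}s^{[\alpha+\beta]},
\]
and that $\partial_{s_i}$ lowers $\alpha_i$ by one. Let $V$ be the ring of all formal sums $\sum x_{\alpha,k}s^{[\alpha]}t^k$ with $x_{\alpha,k}\in\cE$. It is complete for the filtration in which $s^{[\alpha]}t^k$ has weight $|\alpha|+2k$. For an even class $a$, put
\[
\mu_s(a)=\sum_\alpha s^{[\alpha]}\mu(a,e^\alpha)\in V,
\]
where $e^\alpha$ is the list containing $\alpha_i$ copies of each $e_i$. Letting these elements act by left multiplication, define operators on $V$ by
\begin{align*}
\nabla_i&=t\partial_{s_i}+\mu_s(e_i),\\
\nabla_q&=tq\partial_q+\mu_s(c_1(M))+\textstyle\sum_js_j\,\mu_s(q\partial_qe_j).
\end{align*}

\begin{lemma}\label{th:flat}
These operators commute with each other.
\end{lemma}

\begin{proof}
By \eqref{eq:wdvv}, all the $\mu_s(a)$ commute. Symmetry of $\mu$ gives $\partial_{s_i}\mu_s(e_j)=\partial_{s_j}\mu_s(e_i)$. By \eqref{eq:divisor},
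\[
q\partial_q\,\mu_s(e_i)=\partial_{s_i}\mu_s(c_1(M))+\mu_s(q\partial_qe_i)+\textstyle\sum_js_j\,\partial_{s_i}\mu_s(q\partial_qe_j).
\]
The right hand side is the $s_i$-derivative of the zeroth order part of $\nabla_q$.
\end{proof}

The operator $\nabla_i-\mu(e_i)$ strictly raises the filtration, and $\mu(e_i)$ is idempotent. Hence $\nabla_i^2-\nabla_i$ strictly raises the filtration. Lemma \ref{th:projector} provides a projection
\begin{equation}\label{eq:projector}
\Pi_i=\lim_{l\to\infty}f_l(\nabla_i),
\end{equation}
where the $f_l\in\bZ[x]$ are universal polynomials. Multiplication by $s^{[\alpha]}$ is killed by a power of $[\nabla_i,\cdot\,]$, so it commutes with $\Pi_i$, by the same lemma. Therefore $\Pi_i$ descends to the quotient $\cE[[t]]$ of $V$, in which all $s^{[\alpha]}$ with $\alpha\neq0$ are set to zero. There it commutes with right multiplication, so it is left multiplication by an idempotent
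\[
E_{e_i}=\sum_kE_{e_i}^kt^k\in\cE[[t]],\qquad E_{e_i}^0=\mu(e_i).
\]
This has degree $0$, because $\nabla_i$ does. It depends only on $e_i$, because setting the variables other than $s_i$ to zero commutes with $\nabla_i$. The construction involves no choices, and is compatible with changes of $R$. The series in Theorem \ref{th:main} is the action of $E_e$ on $H^*(M;\Lambda)[[t]]$.

\subsection{Comparison with the equivariant operations}

\begin{proposition}\label{th:comparison}
Fix $\Gamma$ and $K$. For $l\gg0$, the image of $E_e$ in $\cE_\Gamma$ equals $f_l(Q_\Gamma(e))$.
\end{proposition}

\begin{proof}
Use a single variable $s$, corresponding to $e$. Let $V_\Gamma$ be the ring of divided power series in $s$ with coefficients in $\cE_\Gamma$. Filter it by giving $s^{[j]}$ weight $j$ and $t$ weight $2$. This filtration is complete and separated, since $t$ is nilpotent. The operator $\nabla=t\partial_s+\mu_s(e)$ acts on $V_\Gamma$. As before, $\Pi=\lim f_l(\nabla)$ descends to $\cE_\Gamma$, where it is left multiplication by the image $E$ of $E_e$. Put
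\[
Q(s)=\sum_{j\geq0}s^{[j]}\,Q_\Gamma(e;\underbrace{e,\dots,e}_{j})\in V_\Gamma .
\]
Lemma \ref{th:q-properties}(iii) says that $t\partial_sQ(s)+[\mu_s(e),Q(s)]=0$. So left multiplication by $Q(s)$ commutes with $\nabla$, and hence with $\Pi$. Setting $s=0$, we find that $Q=Q_\Gamma(e)$ commutes with $E$.

Both $Q$ and $E$ restrict to $\mu(e)$ over a point of $L$, by Lemma \ref{th:q-properties}(i). The kernel of that restriction is a nilpotent ideal, because $L$ is connected and covered by finitely many contractible open sets. Hence $Q-E$ is nilpotent. It follows that $E(Q-1)$ and $(1-E)Q$ are nilpotent. By \eqref{eq:f}, we get $Ef_l(Q)=E$ and $(1-E)f_l(Q)=0$ for large $l$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
(i) By Lemma \ref{th:flat} and \eqref{eq:projector}, the $\Pi_i$ commute with each other and with $\nabla_q$. Setting $s=0$ shows that the $E_{e_i}$ commute with each other, and that
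\[
tq\partial_qE_{e_i}+[\mu(c_1(M)),E_{e_i}]=0 .
\]
This is the required compatibility with the quantum connection. An idempotent endomorphism of $H^*(M;\Lambda)[[t]]$ which vanishes modulo $t$ is zero. Apply this first to $E_{e_i}E_{e_j}$ for $i\neq j$, and then to $\mathit{id}-\sum_iE_{e_i}$.

(ii) Let $N=p^m>1$ be a prime power dividing $D_n(k)$, and take $K=k$. The polynomial $f_l$ has no constant term. So, by Proposition \ref{th:comparison} and Lemma \ref{th:q-properties}(ii), the image of $E_e$ in $\cE_\Gamma$ is an integer linear combination of classes $Q_Z(e)$. Its slant product with $\Delta$ is the reduction of $\pm E_e^k$. By Proposition \ref{th:vanishing}, $E_e^k$ therefore maps to zero in $H^*(M\times M;\Lambda/N)$.

If $N=0$ in $R$, this says that $E_e^k=0$. Otherwise $N$ is not a zero divisor, and the long exact sequence for $0\to\Lambda\xrightarrow{N}\Lambda\to\Lambda/N\to0$ shows that $E_e^k\in N\cE$. An element of an abelian group which is divisible by pairwise coprime integers is divisible by their product. Hence $E_e^k\in D_n(k)\cE$.

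(iii) The operation $Q\Sigma_{m,e}$ is defined in \cite[Section 3.1]{seidel} by the counts \eqref{eq:count} and their analogues for the other cells of $S^\infty$. There, $Z$ is a single orbit, and Morse cells take the place of simplices. These are intersection numbers with the pseudocycle from Proposition \ref{th:axioms}(ii). So the restriction of $Q\Sigma_{m,e}$ to $L\subset B\Gamma$ is the action of $Q_\Gamma(e)$.

By \cite[Lemma 3.6]{seidel}, $Q\Sigma_{m,e}\circ Q\Sigma_{m,e}=Q\Sigma_{m,e\ast_qe}=Q\Sigma_{m,e}$, and therefore $f_l(Q\Sigma_{m,e})=Q\Sigma_{m,e}$. Proposition \ref{th:comparison} now shows that the $t^k$ coefficients of $E_e$ and $Q\Sigma_{m,e}$ agree modulo $p^m$, for $k\leq K$. Since $K$ and $m$ are arbitrary, $E_e=Q\Sigma_{\infty,e}$. \qed

\subsection{Proof of Proposition \ref{th:optimal}}
(i) On $\bC P^1$, let $h$ be the point class, and $e=(1+q^{-1}h)/2$. By \cite[Example 1.12]{seidel}, the matrix entry of $E_e$ from $1$ to $q^{-1}h$ is
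\[
\frac12\sum_kg_k\tau^k,\qquad g_{2j}=\binom{2j}{j}^2\frac{(2j)!}{2^{8j}},\quad g_{2j+1}=0 .
\]
On $(\bC P^1)^n$, the idempotent $e^{\otimes n}$ projects to the eigenspace of $q^{-1}c_1(M)\ast_q$ for the simple eigenvalue $2n$. Over $\bQ_p$, such a projection has a unique covariantly constant idempotent extension \cite[Lemma A.1]{seidel}. By the K\"unneth formula for the quantum product, $E_{e^{\otimes n}}=E_e^{\otimes n}$. One entry of its $k$-th coefficient is therefore
\[
2^{-n}\sum_{k_1+\cdots+k_n=k}g_{k_1}\cdots g_{k_n}.
\]
Let $k=n(p^a-1)$. The binomial coefficients $\binom{p^a-1}{j}$ are units. So the term with all $k_i=p^a-1$ has valuation $n\val((p^a-1)!)=k/(p-1)-na$. This equals the right hand side of \eqref{eq:bound}, and also $\sum_{j\geq1}r_{p^j}$.

Every other term has some $k_i\geq p^a$, while $r_{p^a}=0$. Hence \eqref{eq:floors} below is strict for $\ell=p^a$. Since $\val(g_{k_i})\geq\val(k_i!)$, that term has strictly larger valuation.

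(ii) Suppose that the radius of convergence is larger than $p^{1/(p-1)}$. Restrict to even cohomology and set $t=1$. Then $E_e$ becomes a Laurent series $E(q)$, which converges for $|q|>\rho$ for some $\rho<p^{-1/(p-1)}$. On the annulus $\rho<|q|<p^{-1/(p-1)}$, write $\Psi^{-1}E\Psi=\sum_{j\in\bZ}F_jq^j$. Covariant constancy and \eqref{eq:fundamental} give
\[
jF_j+[c_1(M)\smile,\,F_j]=0 .
\]
Cup product with $c_1(M)$ is nilpotent, so $F_j=0$ for $j\neq0$. Thus $E=\Psi F_0\Psi^{-1}$ contains no negative powers of $q$. On the other hand, the $H^{2j}$-component of $E_e^k(1)$ is a multiple of $q^{-j-k}$, so different values of $k$ cannot cancel. It follows that $e=E_e^0(1)$ lies in $H^0(M;R)$, and so $e\in\{0,1\}$.

For $\bC P^n$ with hyperplane class $h$, substitution into \eqref{eq:fundamental} verifies the familiar formula
\[
\Psi^{-1}(h^i)=\sum_{d\geq0}q^{(n+1)d}\,\frac{(h+d)^i}{\prod_{j=1}^d(h+j)^{n+1}},\qquad0\leq i\leq n .
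\]
The $d$-th coefficient has valuation $\geq-(n+1)\val(d!)-n\log_p(d)$ for $d\geq1$, so the series converges for $|q|<p^{-1/(p-1)}$. So does $\Psi$, because $c_1(M)\ast_q$ has trace zero and hence $\det\Psi=1$. Finally, $\frac1{n+1}\sum_{i=0}^nq^{-i}h^i$ is a nontrivial idempotent. \qed

\appendix
\section{Elementary lemmas}

For $l\geq1$, let $f_l(x)=\sum_{j=l}^{2l-1}\binom{2l-1}{j}x^j(1-x)^{2l-1-j}\in\bZ[x]$. These are the usual polynomials for lifting idempotents. They satisfy
\begin{equation}\label{eq:f}
f_l\equiv0\bmod x^l,\qquad f_l\equiv1\bmod(x-1)^l .
\end{equation}

\begin{lemma}\label{th:projector}
Let $V=V^0\supset V^1\supset\cdots$ be a complete separated filtered abelian group. Let $\nabla$ be a filtered endomorphism such that $\nabla^2-\nabla$ strictly raises the filtration. Then $\Pi=\lim_lf_l(\nabla)$ exists and is idempotent, and $\nabla-\Pi$ strictly raises the filtration. Moreover, $\Pi$ commutes with every filtered endomorphism $X$ which is killed by a power of $[\nabla,\cdot\,]$.
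\end{lemma}

\begin{proof}
By \eqref{eq:f}, both $f_{l+1}-f_l$ and $f_l^2-f_l$ are divisible by $(x^2-x)^l$, and $f_l-x$ is divisible by $x^2-x$. This proves the first part. Since $\Pi$ commutes with $\nabla$, the endomorphism $X'=\Pi X(1-\Pi)$ is also killed by a power of $[\nabla,\cdot\,]$. On endomorphisms of that form, $[\nabla,\cdot\,]=\mathit{id}+[\nabla-\Pi,\cdot\,]$. This is injective, because the second term strictly raises the filtration. So $X'=0$. The same argument, with $-\mathit{id}$, applies to $(1-\Pi)X\Pi$.
\end{proof}

\begin{lemma}\label{th:arithmetic}
Let $k\geq1$, and define $r_\ell$ by \eqref{eq:r}.

(i) $\val D_n(k)=\sum_{j\geq1}r_{p^j}$.

(ii) $\val D_n(k)\geq k/(p-1)-n\log_p(1+k/n)$.

(iii) If $k>n(p-1)+p(m-1)$, then $p^m$ divides $D_n(k)$.

(iv) $k!$ divides $D_n(k)\,\mathrm{lcm}(1,\dots,k)^{n-1}$.
\end{lemma}

\begin{proof}
(i) If $k_1+\cdots+k_n=k$, then
\begin{equation}\label{eq:floors}
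\sum_i\lfloor k_i/\ell\rfloor=\sum_i\lceil(k_i+1)/\ell\rceil-n\;\geq\;r_\ell .
\end{equation}
Summing over $\ell=p,p^2,\dots$ gives one inequality, by Legendre's formula. For the other, take $a\geq0$ with $np^a<k+n\leq np^{a+1}$. One can write $k+n$ as a sum of $n$ integers $k_i+1\in[p^a,p^{a+1}]$, all but at most one of which are endpoints of that interval. For this choice, \eqref{eq:floors} is an equality for $\ell\leq p^a$, and both of its sides vanish for $\ell\geq p^{a+1}$.

(ii) Let $x\geq0$ have base $p$ digits $x_j$. Then $x+1\geq\prod_j(x_j+1)\geq\prod_jp^{x_j/(p-1)}$. Hence
\[
\val(x!)=\frac{x-\sum_jx_j}{p-1}\geq\frac{x}{p-1}-\log_p(x+1).
\]
Apply this to each $k_i$, and use the concavity of the logarithm.

(iii) The assumption says that $r_p\geq m$.

(iv) We have $\lfloor k/\ell\rfloor-r_\ell\leq n-1$, and both terms vanish for $\ell>k$. Now use (i), for every prime.
\end{proof}

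\end{document}
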